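\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{booktabs,float,tikz}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\KL}{\Gamma_0'(4)}
\newcommand{\Jc}[1]{J_{k,#1}^{\rm cusp}}
\newcommand{\SkP}{S_k^{\mathbf{(P)}}}
\newcommand{\SkG}{S_k^{\mathbf{(G)}}}
\newcommand{\mat}[4]{\begin{bsmallmatrix}#1&#2\\#3&#4\end{bsmallmatrix}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

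\title{Dimension formulas for Siegel modular forms of\\ Klingen level $4$ via theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-8ex}
\begin{abstract}
We give a short proof of the formulas of Roy, Schmidt and Yi for the dimensions of the spaces of Siegel modular forms and cusp forms of degree $2$ on the Klingen congruence subgroup of level $4$. A conjugate of this group contains Igusa's group $\Gamma(2,4)$, so its modular forms are given by polynomials in four theta constants. We count the modular forms by averaging over the rotations of an octahedron, and the cusp forms by interpolation. The argument covers all weights and uses no automorphic representations. We also recover the refinement into lifts and non-lifts, by showing that a Saito-Kurokawa form on this group is determined by three Fourier-Jacobi coefficients.
\end{abstract}

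\tableofcontents

\section{Introduction}
This note concerns the spaces $M_k(\KL)$ and $S_k(\KL)$ of Siegel modular forms and cusp forms of degree $2$ and weight $k$ on the Klingen congruence subgroup of level $4$. The following groups will play a role; they are defined in the notation section.
\begin{equation}\label{groupseq}
\raisebox{-9ex}{
\begin{tikzpicture}[auto]
 \node (Sp)  at (0,0) {$\Sp(4,\Z)$};
 \node (G2)  at (-2.6,-1.3) {$\Gamma(2)$};
 \node (De)  at (0,-1.3) {$\Delta$};
 \node (Kl)  at (2.6,-1.3) {$\KL$};
 \node (G24) at (-1.3,-2.6) {$\Gamma(2,4)$};
 \draw (G24) to node {$\scriptscriptstyle16$} (G2) to node {$\scriptscriptstyle720$} (Sp);
 \draw (Sp) to node {$\scriptscriptstyle120$} (De) to node {$\scriptscriptstyle96$} (G24);
 \draw (Sp) to node {$\scriptscriptstyle120$} (Kl);
 \draw[dashed] (De) to (Kl);
\end{tikzpicture}}
\end{equation}
Solid lines are inclusions, marked with the index, and the dashed line is a conjugation in $\Sp(4,\Q)$.

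The main theorem of Roy, Schmidt and Yi \cite[Cor.~4.9]{RSY} states that
\begin{equation}\label{maineq}
 \sum_{k=0}^\infty\dim M_k(\KL)t^k=\frac{N_0(t)+N_1(t)}{d(t)^2},\qquad
 \sum_{k=0}^\infty\dim S_k(\KL)t^k=\frac{N_0^{\rm cusp}(t)+N_1(t)}{d(t)^2},
\end{equation}
where $d(t)=(1-t^4)(1-t^6)$ and
\begin{align*}
 N_0(t)&=1+2t^4+4t^6+5t^8+4t^{10}+5t^{12}+2t^{14}+t^{16},\\
 N_0^{\rm cusp}(t)&=3t^8+9t^{10}+13t^{12}+6t^{14}-3t^{18}-2t^{20}-2t^{22},\\
 N_1(t)&=t^7+2t^9+5t^{11}+4t^{13}+5t^{15}+4t^{17}+2t^{19}+t^{23}.
\end{align*}
They also split the second series into the parts of Saito-Kurokawa type and of general type.

The proof in \cite{RSY} is the only one we know of; see \cite{PRY} for the current state of such formulas. It starts from Igusa's determination \cite{Igusa1964} of the modular forms on $\Gamma(2)$. From there it passes through the cusp structure of eleven congruence subgroups, Satake's theorem on the $\Phi$-operator, Arthur's classification, and the local tables of R\"osner \cite{Rosner} and Yi \cite{Yi}. These lead to a $10\times10$ linear system whose solution counts automorphic representations. The spaces $M_2(\KL)$ and $M_4(\KL)$ need a separate argument, supplied in an appendix by Poor and Yuen.

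We start from the same theorem of Igusa and reach \eqref{maineq} by working with polynomials. It is known that the paramodular group $K(4)$ has a conjugate between $\Gamma(2)$ and $\Sp(4,\Z)$, and this is used in \cite{RSY}. The corresponding conjugate $\Delta$ of $\KL$ does not contain $\Gamma(2)$. Our point is that it does contain $\Gamma(2,4)$, whose modular forms of even weight are just polynomials in four theta constants. If these are arranged as two vectors $x,y\in\CC^2$, then $\Delta$ acts by rotating $x$ and $y$ simultaneously through the octahedral group and by multiplying $y$ by $i$. Molien's formula gives $\dim M_k(\Delta)$ as a sum of four terms. Cuspidality means vanishing on $30$ planes, and Lagrange interpolation counts these conditions.

Several ingredients are classical. The description of the modular forms on $\Gamma(2,4)$ is due to Igusa and Runge, and its combination with Molien's formula is Runge's method \cite{Runge}. We include the short deduction from $\Gamma(2)$. The $30$ planes are the well-known boundary lines of the Satake compactification for $\Gamma(2,4)$. For the use of theta constants on other groups of level $2$ and $4$, see \cite{AI,CGG}. In comparison with \cite{RSY}, we gain the following.
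\begin{itemize}
 \item The proof of \eqref{maineq} uses no local or automorphic representations, no double coset tables and no surjectivity theorem for $\Phi$. Weights $2$ and $4$ need no extra work.
 \item We obtain the spaces themselves, as explicit spaces of polynomials.
 \item The Saito-Kurokawa subspace is identified with the sum of the Gritsenko lifts of index $1$, $2$ and~$4$. Here Arthur's classification is needed, since it defines the subspace, but the tables of \cite{Rosner,Yi} are not.
\end{itemize}
The counts of automorphic representations in \cite{RSY} and the formulas for the other ten groups are bypassed, and we do not reprove them. No result of \cite{RSY} is used.

In Sect.~\ref{polysec} we translate modular forms on $\KL$ into polynomials. Sect.~\ref{dimsec} counts them and completes the proof of \eqref{maineq}. Sect.~\ref{liftsec} treats the refinement into lifts and non-lifts.

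\section*{Notation and preliminaries}
We write $e(x)=e^{2\pi ix}$ and $\mu_4=\{\pm1,\pm i\}$. The group $\GSp(4)$ is defined by the form $\mat{0}{1_2}{-1_2}{0}$, and $\lambda$ is its multiplier. Points of the Siegel upper half space are written $Z=\mat{\tau}{z}{z}{\omega}$. For real $g=\mat ABCD$ with $\lambda(g)>0$, the action in weight $k$ is $(F|g)(Z)=\lambda(g)^k\det(CZ+D)^{-k}F(gZ)$. A modular form $F$ is a cusp form if $\Phi(F|g)=0$ for all $g\in\Sp(4,\Z)$, where $\Phi$ is the limit $\omega\to i\infty$ at $z=0$. Conjugation in $\Sp(4,\Q)$ does not change $\dim M_k(\Gamma)$ or $\dim S_k(\Gamma)$.

Let $\iota_1$ and $\iota_2$ embed $\SL(2)$ into $\Sp(4)$ on the coordinates $1,3$ and $2,4$, respectively. Put $S=\mat{0}{-1}{1}{0}$ and $T=\mat1101$. The group $\Sp(4,\Z)$ is generated by the $\iota_j(S)$, the $\iota_j(T)$, and the translation $U\colon z\mapsto z+1$.

\textbf{Congruence subgroups.} Let
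\begin{equation}\label{groupdefeq}
 \KL=\Sp(4,\Q)\cap\begin{bsmallmatrix}\Z&4\Z&\Z&\Z\\\Z&\Z&\Z&\Z\\\Z&4\Z&\Z&\Z\\4\Z&4\Z&4\Z&\Z\end{bsmallmatrix},\qquad
 \Delta=\Sp(4,\Q)\cap\begin{bsmallmatrix}\Z&2\Z&\Z&2\Z\\2\Z&\Z&2\Z&\Z\\\Z&2\Z&\Z&2\Z\\2\Z&4\Z&2\Z&\Z\end{bsmallmatrix}.
\end{equation}
Igusa's group $\Gamma(2,4)$ consists of those $\mat ABCD$ in the principal congruence subgroup $\Gamma(2)$ for which the diagonals of $B$ and $C$ are divisible by $4$. The quotient $\Gamma(2)/\Gamma(2,4)\cong(\Z/2\Z)^4$ has the basis $\iota_j(T^2)$, $\iota_j(ST^2S^{-1})$, $j=1,2$.

\textbf{Theta constants.} For $\alpha,\beta\in\{0,1\}^2$ with $\alpha\cdot\beta$ even, let
\[
 \theta_{\alpha,\beta}(Z)=\sum_{n\in\Z^2+\alpha/2}e\big(\tfrac12\,{}^tnZn+\tfrac12\,n\cdot\beta\big),\qquad
 f_\alpha(Z)=\sum_{n\in\Z^2+\alpha/2}e({}^tnZn).
\]
Let $\chi_5$ be the product of the ten $\theta_{\alpha,\beta}$. The following classical facts (see \cite{Igusa1964,Igusa1972,Runge}) are all that we quote about modular forms in the proof of \eqref{maineq}.
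\begin{itemize}
 \item[(T1)] Every product of four $f_\alpha$ lies in $M_2(\Gamma(2,4))$. Moreover $\theta_{\alpha,\beta}^2=\sum_{\gamma}(-1)^{\beta\cdot\gamma}f_\gamma f_{\gamma+\alpha}$, with indices modulo $2$. The right hand sides are ten pairwise non-proportional quadratic forms of rank $4$.
 \item[(T2)] The form $\chi_5$ lies in $S_5(\Gamma(2))$, and $\chi_5|\iota_j(S)=\chi_5|\iota_j(T)=-\chi_5$.
 \item[(T3)] (Igusa's theorem \cite{Igusa1964}.) The graded ring of modular forms of even weight on $\Gamma(2)$, which has transcendence degree $4$, is generated by the $\theta_{\alpha,\beta}^4$.
\end{itemize}
We regard $f=(f_{ab})_{a,b\in\{0,1\}}$ as a $2\times2$ matrix, with columns $x={}^t(x_0,x_1)$ and $y={}^t(y_0,y_1)$. Put
\[
 g_S=\frac{1-i}2\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad g_T=\begin{bmatrix}1&0\\0&i\end{bmatrix}.
\]
Poisson summation in the first coordinate of $n$ gives $f(\iota_1(S)Z)=\sqrt\tau\,g_Sf(Z)$, and similarly for $\iota_2(S)$. The effect of translations can be read off the series. Thus, if $k$ is even and $P$ is a homogeneous polynomial of degree $2k$, the generators of $\Sp(4,\Z)$ act on the weight $k$ form $P(f)$ by the following substitutions.
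\begin{equation}\label{substeq}
 \begin{array}{ccccc}
  \toprule
  \iota_1(S)&\iota_1(T)&\iota_2(S)&\iota_2(T)&U\\
  \midrule
  f\mapsto g_Sf\;&\;f\mapsto g_Tf\;&\;f\mapsto fg_S\;&\;f\mapsto fg_T\;&\;f_{ab}\mapsto(-1)^{ab}f_{ab}\\
  \bottomrule
 \end{array}
\end{equation}

\section{Modular forms as polynomials}\label{polysec}
After recalling the group generated by $g_S$ and $g_T$, we describe the modular forms on $\Gamma(2,4)$ and single out those which are invariant under $\Delta$.

\subsection{Preliminaries on the octahedral group}\label{octsec}
Let $G=\langle g_S,g_T\rangle\subset\GL(2,\Q(i))$. It contains the Pauli matrices
\[
 \sigma_0=1,\qquad\sigma_3=g_T^2=\mat100{-1},\qquad\sigma_1=g_S\sigma_3g_S^{-1}=\mat0110,\qquad\sigma_2=g_T\sigma_1g_T^{-1}=\mat0{-i}i0,
\]
and by conjugation it permutes $\sigma_1,\sigma_2,\sigma_3$ transitively up to sign. Let $\mathcal V$ be the set of the six eigenlines of $\sigma_1,\sigma_2,\sigma_3$. These are the zeros of
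\[
 w=x_0x_1(x_0^4-x_1^4),
\]
and they are the vertices of a regular octahedron on the Riemann sphere. We write $v^\perp$ for the vertex opposite to $v$, and $v_0$ for the vertex $x_1=0$. For each $v\in\mathcal V$, two of the four $\sigma_a$ fix $v$ and the other two send it to $v^\perp$.

The matrices $g_T$ and $g_S$ act as a quarter turn about a vertex and a half turn about the midpoint of an edge. Since $g_T$ and $g_Sg_Tg_S^{-1}$ have different axes, $G$ maps onto the group of all $24$ rotations. We have $g_S^2=-i$ and $\det g_S=\det g_T=i$. A scalar in $G$ is therefore a root of unity in $\Q(i)$, and the kernel is $\mu_4$. Hence $|G|=96$. The stabilizer $G_0$ of the axis $\{v_0,v_0^\perp\}$ has order $32$ and contains $i$, $g_T$ and $\sigma_1$. So it consists of the monomial matrices whose non-zero entries lie in $\mu_4$.

\subsection{Modular forms on \texorpdfstring{$\Gamma(2,4)$}{Gamma(2,4)}}
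\begin{lemma}[Igusa, Runge]\label{ringlemma}
 The $f_\alpha$ satisfy no homogeneous polynomial relation. For even $k$, the space $M_k(\Gamma(2,4))$ consists of the $P(f)$ with $P$ homogeneous of degree $2k$. For odd $k$, it consists of the $\chi_5P(f)$ with $P$ homogeneous of degree $2k-10$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ and $\mathcal C$ be the graded rings of modular forms of even weight on $\Gamma(2,4)$ and $\Gamma(2)$. Let $\mathcal B$ be generated by the products of four $f_\alpha$. By (T1) and (T3) we have $\mathcal C\subset\mathcal B\subset\mathcal A$. As $\mathcal C$ has transcendence degree $4$, there is no relation among the $f_\alpha$. Thus $\mathcal B$ is the ring of $\mu_4$-invariants of a polynomial ring, and is integrally closed.

The group $\Gamma(2)/\Gamma(2,4)$ acts on $\mathcal A$ with invariants $\mathcal C$, so $\mathcal A$ is integral over $\mathcal B$. By \eqref{substeq} it acts on $\mathcal B$ through the sixteen substitutions $f\mapsto\sigma_af\sigma_b$. Only one of them is a scalar, so only the identity fixes $\mathcal B$ pointwise. By Galois theory $\mathcal A$ and $\mathcal B$ have the same field of fractions. Hence $\mathcal A=\mathcal B$.

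If $F$ has odd weight, then $F\chi_5$, $F^2$ and $\chi_5^2$ are polynomials in $f$, and $(F\chi_5)^2=F^2\chi_5^2$. The polynomial $\chi_5^2$ is squarefree by (T1), so it divides $F\chi_5$. Thus $F/\chi_5$ is a polynomial. The converse follows from (T2).
\end{proof}

\subsection{A conjugate of the Klingen congruence subgroup}
\begin{lemma}\label{conjlemma}
 The group $\Delta$ is conjugate to $\KL$, and it is generated by $\Gamma(2,4)$, $\iota_1(S)$, $\iota_1(T)$ and $\iota_2(T)$.
\end{lemma}
\begin{proof}
Conjugation by $\iota_2(\mat0{-1/2}20)$ carries the first pattern in \eqref{groupdefeq} to the second. The second pattern shows that $\Delta$ contains the proposed generators.

Write $g\in\Delta$ in $2\times2$ blocks $g_{jl}$ with respect to the coordinate pairs $1,3$ and $2,4$. The blocks $g_{12}$ and $g_{21}$ are even, and $\det g_{1l}+\det g_{2l}=1$ because $g$ is symplectic. So $\det g_{11}\equiv\det g_{22}\equiv1\bmod4$. Hence $g_{11}\equiv\gamma\bmod 4$ for some $\gamma\in\SL(2,\Z)$. Since $g_{22}$ is upper triangular modulo $4$, we have $g_{22}\equiv\pm T^r\bmod4$ for some $r$. Then $g\,\iota_1(\gamma)^{-1}\iota_2(T)^{-r}\in\Gamma(2,4)$.
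\end{proof}

Let $H\subset\GL(4,\CC)$ be the group of the $384$ maps $(x,y)\mapsto(gx,\zeta gy)$ with $g\in G$ and $\zeta\in\mu_4$.

\begin{proposition}\label{polyprop}
 For even $k$, the space $M_k(\Delta)$ consists of the $P(x,y)$ with $P$ homogeneous of degree $2k$ and $H$-invariant. For odd $k$, it consists of the $\chi_5P(x,y)$ with $P$ homogeneous of degree $2k-10$ and $P\circ h=\det(h)P$ for all $h\in H$. In particular, $M_k(\Delta)=S_k(\Delta)$ for odd $k$.
\end{proposition}
\begin{proof}
By \eqref{substeq}, the elements $\iota_1(S)$, $\iota_1(T)$, $\iota_2(T)$ send $(x,y)$ to $(g_Sx,g_Sy)$, $(g_Tx,g_Ty)$, $(x,iy)$. These three maps generate $H$, and each has determinant $-1$. Now apply Lemmas~\ref{ringlemma} and~\ref{conjlemma} and (T2).
\end{proof}

\section{Dimensions and codimensions}\label{dimsec}
In this section we prove \eqref{maineq} by counting the polynomials in Proposition~\ref{polyprop}.

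\subsection{The dimension formula}
\begin{theorem}\label{Mktheorem}
 The formula for $\dim M_k(\KL)$ in \eqref{maineq} holds.
\end{theorem}
\begin{proof}
Put $t=s^2$, so that a polynomial of degree $2k$ is counted by $t^k$. As $H$ contains the scalar $i$, which has determinant $1$, only degrees divisible by $4$ contribute to the series below. By Molien's formula, the even weights contribute
\[
 E(t)=\frac1{|H|}\sum_{h\in H}\frac1{\det(1-sh)}=\frac1{24}\sum_{g\in G/\mu_4}c_g(t)^2,\qquad\text{where }c_g(t)=\frac14\sum_{\zeta\in\mu_4}\frac1{\det(1-s\zeta g)}.
\]
If $g$ has eigenvalues $\alpha,\beta$, then $c_g$ is the sum of the $(\alpha s)^m(\beta s)^n$ with $4\mid m+n$. Hence
\[
 c_g(t)=\frac{1+(\alpha^3\beta+\alpha^2\beta^2+\alpha\beta^3)t^2}{(1-\alpha^4t^2)(1-\beta^4t^2)}.
\]
Table~\ref{rotationtable} lists the values. Its second and third rows come from $g_T^r$ and $g_S$. For the last row, note that a rotation of order $3$ has a lift of order $3$, whose determinant lies in $\mu_4$ and so equals $1$.

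\begin{table}[H]
 \caption{The rotations of the octahedron and their series $c_g$.}\label{rotationtable}
 \[\renewcommand{\arraystretch}{1.3}
 \begin{array}{lcccl}
  \toprule
  \text{rotation}&\#&\alpha,\ \beta&c_g(t)&d(t)c_g(t)\\
  \midrule
  \text{identity}&1&1,\ 1&(1+3t^2)/(1-t^2)^2&1+5t^2+8t^4+7t^6+3t^8\\
  \text{about a vertex}&9&1,\ i^r\ (r=1,2,3)&1/(1-t^2)&1+t^2-t^6-t^8\\
  \text{about an edge}&6&\pm e(-1/8)&1/(1+t^2)&1-t^2-t^6+t^8\\
  \text{about a face}&8&e(\pm1/3)&1/(1+t^2+t^4)&1-t^2-t^4+t^6\\
  \bottomrule
 \end{array}\]
\end{table}

Averaging the last column and its squares, with multiplicities $1,9,6,8$, gives
\begin{equation}\label{averageeq}
 \frac1{24}\sum_{g\in G/\mu_4}c_g(t)=\frac1{d(t)},\qquad E(t)=\frac{N_0(t)}{d(t)^2}.
\end{equation}
For the odd weights we use the standard reciprocity for Molien series (cf.\ \cite{Stanley}). Since $\det h=\pm1$ and $\det(1-sh)=s^4\det(h)\det(1-s^{-1}h^{-1})$, they contribute
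\[
 \frac{t^5}{|H|}\sum_{h\in H}\frac{\det h}{\det(1-sh)}=t^3E(1/t)=\frac{t^{23}N_0(1/t)}{d(t)^2}=\frac{N_1(t)}{d(t)^2}.\qedhere
\]
\end{proof}

\subsection{The codimension formula}
By Proposition~\ref{polyprop}, only the cusp forms of even weight remain to be counted.

\begin{lemma}\label{cusplemma}
 Let $k$ be even and $P$ homogeneous of degree $2k$. Then $P(f)$ is a cusp form if and only if $P$ vanishes on the following planes in $\CC^2\times\CC^2$:
 \begin{itemize}
  \item[\rm(1)] the two planes $x=0$ and $y=0$;
  \item[\rm(2)] the twelve planes $v\times v$ and $v\times v^\perp$, for $v\in\mathcal V$;
  \item[\rm(3)] the sixteen planes $y=\zeta\sigma_ax$, for $\zeta\in\mu_4$ and $0\le a\le3$.
 \end{itemize}
\end{lemma}
\begin{proof}
Under $\Phi$, the vector $y$ tends to $0$ and $x$ tends to ${}^t(1+\cdots,\,2e(\tau/4)+\cdots)$, whose entries have non-constant ratio. So $\Phi(P(f))=0$ if and only if $P$ vanishes on the plane $y=0$. We must find the orbit of this plane under the group generated by the substitutions \eqref{substeq}.

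Up to scalars, this group permutes by conjugation the fifteen involutions $[a,b]\colon f\mapsto\sigma_af\sigma_b$ with $(a,b)\neq(0,0)$, and it does so transitively. Indeed, the first four substitutions permute the non-zero values of $a$, and independently those of $b$, transitively. The last one commutes with $[3,0]$ and $[0,3]$, and takes $[1,0]$ to $[1,3]$ and $[0,1]$ to $[3,1]$.

The planes (1) are the eigenspaces of $[0,3]$, and $[0,1]$ interchanges them. So the orbit consists of the eigenspaces of all fifteen involutions. For $a\neq0$ and $b\in\{0,3\}$ these are the planes (2). For $b\in\{1,2\}$ they are the planes (3).
\end{proof}

For even $k$, let $R_k$ be the space of binary forms of degree $2k$ in $x$, and let $I_k$ be the subspace of multiples of $w$.

\begin{proposition}\label{codimprop}
 For even $k\geq4$,
 \begin{equation}\label{codimeq}
  \dim M_k(\Delta)-\dim S_k(\Delta)=2\dim R_k^G+(k-2)+\dim I_k^G+\dim I_k^{G_0}.
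 \end{equation}
\end{proposition}
\begin{proof}
Let $W_0$ be spanned by the forms in $(x,y)$ of bidegrees $(m,n)$ with $m+n=2k$ and $m\equiv n\equiv0\bmod4$. Let $W_j\subset W_{j-1}$ be the subspace vanishing on the planes $(j)$ of Lemma~\ref{cusplemma}, for $j=1,2,3$. These spaces are stable under the diagonal action of $G$, and $M_k(\Delta)=W_0^G$, $S_k(\Delta)=W_3^G$. Taking invariants is exact, so we add up the dimensions of the three spaces $(W_{j-1}/W_j)^G$.

(1) We have $W_0/W_1\cong R_k\oplus R_k$, which contributes $2\dim R_k^G$.

(2) The space $W_1$ is the sum of the $k/2-1$ pieces with $m,n\geq4$. The planes (2) are stable under scaling $x$ and $y$ separately, so we may treat one bidegree $(m,n)$ at a time. On each plane the restrictions of such forms span a line. The form
\[
 x_0^{m-2}y_0^{n-2}(x_0^2y_0^2-x_1^2y_1^2)
\]
vanishes on all the planes (2) except $v_0\times v_0$. Applying $G$ and the swap $y_0\leftrightarrow y_1$, we get such a form for each plane. So this piece of $W_1/W_2$ is the direct sum of the twelve lines. The group $G$ permutes them in two orbits, represented by $v_0\times v_0$ and $v_0\times v_0^\perp$. Both stabilizers consist of diagonal matrices with entries in $\mu_4$, which act trivially on these two lines. Each piece therefore contributes $2$, for a total of $k-2$.

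(3) If $P\in W_2$, then $P(x,\sigma_ax)$ vanishes on every $v\in\mathcal V$, because $\sigma_av\in\{v,v^\perp\}$. We obtain a map
\[
 W_2\longrightarrow I_k\oplus I_k\oplus I_k\oplus I_k,\qquad P\longmapsto\big(P(x,\sigma_ax)\big)_{0\le a\le3}.
\]
Its kernel is $W_3$, since $P(x,\zeta y)=P(x,y)$ for $\zeta\in\mu_4$. To see that it is onto, consider the form
\[
 p_a(x,y)=\prod_{b\neq a}\det(\sigma_bx,\,y)
\]
of bidegree $(3,3)$. It vanishes on the planes (1) and on $y=\sigma_bx$ for $b\neq a$. It also vanishes on the planes~(2), because each of $v,v^\perp$ equals $\sigma_bv$ for two values of $b$. The sextic $p_a(x,\sigma_ax)$ is non-zero and vanishes on $\mathcal V$, so it is a non-zero multiple of $w$. Hence the products of $p_a$ with the forms of bidegree $(2k-7,1)$ lie in $W_2$ and map onto the summand of index $a$.

The group $G$ preserves the summand of index $0$ and permutes the other three transitively. The stabilizer of the summand of index $3$ is $G_0$. In both cases the stabilizer acts by substitution in $x$. The contribution is thus $\dim I_k^G+\dim I_k^{G_0}$.
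\end{proof}

\begin{theorem}\label{Sktheorem}
 The formula for $\dim S_k(\KL)$ in \eqref{maineq} holds.
\end{theorem}
\begin{proof}
All sums in this proof run over even $k$. By Molien's formula and \eqref{averageeq}, $\sum\dim R_k^G\,t^k=1/d(t)$. The $G_0$-invariants are the symmetric polynomials in $x_0^4,x_1^4$. Such a polynomial is divisible by $w$ if and only if it is divisible by $x_0^4x_1^4(x_0^4-x_1^4)^2$. In particular, an element of $I_k^G$ vanishes to order at least $4$ at one vertex, hence at all six. Since $g_S$ and $g_T$ multiply $w$ by $i$, this gives $I_k^G=w^4R_{k-12}^G$. Therefore
\[
 \sum\dim I_k^{G}\,t^k=\frac{t^{12}}{d(t)},\qquad\sum\dim I_k^{G_0}\,t^k=\frac{t^8}{(1-t^2)(1-t^4)}.
\]
The codimension is $1$ for $k=0$, and it is $0$ for $k=2$ because $M_2(\Delta)=0$ by Theorem~\ref{Mktheorem}. By \eqref{codimeq}, its generating series is
\[
 \frac2{d(t)}-1+\frac{2t^4}{(1-t^2)^2}+\frac{t^{12}}{d(t)}+\frac{t^8}{(1-t^2)(1-t^4)}=\frac{1+3t^4+5t^6+5t^8+2t^{10}+2t^{12}}{d(t)}.
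\]
Subtracting this from $N_0(t)/d(t)^2$ leaves $N_0^{\rm cusp}(t)/d(t)^2$.
\end{proof}

\section{Lifts and non-lifts}\label{liftsec}
The proof of \eqref{maineq} is complete, and we turn to its refinement by Arthur type. Since the total dimension is now known, the forms of general type can be counted by subtraction. By Theorem~\ref{Sktheorem} there are no cusp forms of weight below $7$, so we assume $k\geq7$.

\subsection{Arthur packets}
Let $\Kl\subset\GSp(4,\Z_2)$ be the group of matrices whose second column is congruent to a multiple of ${}^t(0,1,0,0)$ modulo $4$. Let $\mathcal P\subset\GSp(4)$ be the Siegel parabolic subgroup, with elements $\mat A*0{u\,{}^t\!A^{-1}}$. Adelization identifies $S_k(\KL)$ with $\bigoplus_\pi\pi_2^{\Kl}$. Here $\pi$ runs through the cuspidal automorphic representations of $\GSp(4,\A)$ with trivial central character which are unramified at the odd primes and holomorphic of scalar weight $k$ at infinity. The subspaces $\SkP(\KL)$ and $\SkG(\KL)$ are the contributions of the $\pi$ of Saito-Kurokawa type \textbf{(P)} and of general type \textbf{(G)}.

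We quote the following about these $\pi$ from Arthur's classification \cite{Arthur}, in the explicit form given by Schmidt \cite{Schmidt2018,Schmidt2020}. None of it depends on the level at $2$.
\begin{itemize}
 \item[(A1)] For $k\geq3$, the type of $\pi$ is \textbf{(G)}, \textbf{(P)} or the Yoshida type \textbf{(Y)}.
 \item[(A2)] In type \textbf{(Y)}, all local components are tempered and an even number of them are non-generic. Since $\pi_\infty$ is non-generic and the unramified components are generic, $\pi_2$ is tempered and non-generic.
 \item[(A3)] In type \textbf{(P)}, there are a cuspidal representation $\rho$ of ${\rm PGL}(2,\A)$ and a Hecke character $\eta$ with $\eta^2=1$, with the following properties. The component $\pi_2$ is either tempered and non-generic, or a quotient of the representation $|\cdot|^{1/2}\eta_2\rho_2\rtimes|\cdot|^{-1/2}\eta_2$ induced from $\mathcal P$. For odd $p$, the component $\pi_p$ is of type IIb: it is induced from a character $\eta_p(u)\chi_p(u^{-1}\det A)$ of $\mathcal P(\Q_p)$, with $\eta_p$ and $\chi_p$ unramified. (We absorb the modulus character into $\chi_p$.)
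\end{itemize}
The local content of the next two lemmas can also be read off Yi's table \cite{Yi}. We give direct proofs.

\begin{lemma}\label{Ylemma}
 If $\pi_2$ is tempered and non-generic, then $\pi_2^{\Kl}=0$. Consequently,
 \[
  S_k(\KL)=\SkP(\KL)\oplus\SkG(\KL).
 \]
\end{lemma}
\begin{proof}
Let $\mathbb D$ be the quaternion division algebra over $\Q_2$, with reduced norm ${\rm nr}$ and maximal order $\mathcal O=\{\xi:{\rm nr}(\xi)\in\Z_2\}$. By Gan and Takeda \cite{GT}, every tempered, non-generic, irreducible representation of $\GSp(4,\Q_2)$ is a theta lift from ${\rm GSO}(\mathbb D)$. Its restriction to $\Sp(4,\Q_2)$ is therefore a sum of quotients of the Weil representation on the Schwartz functions $\varphi(\xi_1,\xi_2)$ on $\mathbb D^2$. As ${\rm nr}$ is surjective, we may take the additive character $\psi$ to have conductor $\Z_2$.

It suffices to show that no $\varphi\neq0$ is fixed by the compact subgroup $\iota_1(\SL(2,\Z_2))$ of $\Kl$. The element $\iota_1(\mat1b01)$ multiplies $\varphi$ by $\psi(b\,{\rm nr}(\xi_1))$, and $\iota_1(S)$ is a multiple of the Fourier transform in $\xi_1$. So a fixed $\varphi$ and its Fourier transform are both supported on $\xi_1\in\mathcal O$. Then $\varphi$ is invariant under translating $\xi_1$ by the dual lattice of $\mathcal O$. This lattice is strictly larger than $\mathcal O$, so $\varphi=0$. The last assertion follows from (A1) and (A2).
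\end{proof}

\begin{lemma}\label{etalemma}
 If $\pi$ is of type {\bf(P)} and $\pi_2^{\Kl}\neq0$, then $\eta=1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Ylemma}, the induced representation at $2$ in (A3) contains a $\Kl$-invariant function $\varphi\neq0$. Choose $g\in\GSp(4,\Z_2)$ with $\varphi(g)\neq0$, and split its second column into halves $v,v'\in\Z_2^2$. If $v'\notin2\Z_2^2$, we can arrange $v=0$ by multiplying $g$ on the left by an integral $\mat1B01$; this does not change $\varphi(g)$. So $v=0$ or $v'\in2\Z_2^2$.

Let $u\in\Z_2^\times$ and $h=\diag(1,1,u,u)$. In both cases $h$ multiplies the column by a scalar modulo~$4$, so $g^{-1}hg\in\Kl$. Thus $\varphi(g)=\varphi(hg)=\eta_2(u)\varphi(g)$. Hence $\eta$ is unramified at all primes, and so it is trivial.
\end{proof}

\subsection{Saito-Kurokawa type and general type}
The group $\KL$ contains the integral Jacobi group. So each $F\in S_k(\KL)$ has an expansion $F=\sum_{m\geq1}\phi_m(\tau,z)e(m\omega)$, where $\phi_m$ lies in the space $\Jc m$ of Jacobi cusp forms of weight $k$ and index $m$ on $\SL(2,\Z)$. We put $\phi_m=0$ for $m\notin\Z$.

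The next lemma is the Maass relation at $p$, in the symmetric form studied by Heim \cite{Heim}. It expresses the equality of the two level raising operators of Roberts and Schmidt \cite{RS} on Saito-Kurokawa representations. For the local origin of Maass relations see also \cite{PSS}.

\begin{lemma}\label{Maasslemma}
 If $F\in\SkP(\KL)$ and $p$ is an odd prime, then for all $m\geq1$
 \begin{equation}\label{Maasseq}
  p^k\phi_m(p\tau,pz)+\sum_{b=0}^{p-1}\phi_m\Big(\frac{\tau+b}p,z\Big)=p^k\phi_{m/p}(\tau,pz)+p\,\phi_{mp}(\tau,z).
 \end{equation}
\end{lemma}
\begin{proof}
We may assume that $F\neq0$ belongs to a single $\pi$. Let $\varphi\in\pi_p$ be the spherical function in the induced model of (A3), with $\varphi(1)=1$. Consider the subsets
\begin{align*}
 L&=\{\diag(p,p,1,1)\}\cup\{\diag(1,p,p,1)\,\iota_1(T^b):0\le b<p\},\\
 L'&=\{\diag(1,p,1,p^{-1})\}\cup\{\iota_2(\mat1{b/p}01):0\le b<p\}
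\end{align*}
of $\mathcal P(\Q)$. The sums of $\pi_p(g^{-1})\varphi$ over $g\in L$ and over $g\in L'$ are the two level raisings of $\varphi$. Both are fixed by the local paramodular group $K(p)$, and $\GSp(4,\Q_p)=\mathcal P(\Q_p)K(p)$; see \cite[Sects.~3.2 and 5.1]{RS}. So both are determined by their value at $1$. Since $\eta=1$ by Lemma~\ref{etalemma}, this value is $\chi_p(p)^{-1}+p$ in each case. Hence the two sums are equal.

The elements of $L$ and $L'$ lie in $\Kl$ and in $\GSp(4,\Z_\ell)$ for all $\ell\neq p$. The local identity therefore says that $\sum_{g\in L}F|g=\sum_{g\in L'}F|g$. Comparing the coefficients of $e(mp\omega)$ gives \eqref{Maasseq}.
\end{proof}

\begin{theorem}\label{SKtheorem}
 The map $F\mapsto(\phi_1,\phi_2,\phi_4)$ is an isomorphism
 \[
  \SkP(\KL)\longrightarrow\Jc1\oplus\Jc2\oplus\Jc4.
 \]
\end{theorem}
\begin{proof}
The Gritsenko lift of $\phi\in\Jc m$ is a cusp form of type \textbf{(P)} on the paramodular group $K(m)$, and its expansion begins with $\phi\,e(m\omega)$; see \cite{Gritsenko,Schmidt2020}. Since $\KL\subset K(m)$ for $m=1,2,4$, the map is onto by triangularity.

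Suppose that $\phi_1=\phi_2=\phi_4=0$. By \eqref{Maasseq} and induction, $\phi_m=0$ whenever $8\nmid m$. The closed subgroup $\{g\in\SL(2,\R):F|\iota_2(g)=F\}$ then contains $\mat1{1/8}01$ as well as $\mat10{-4}1$. Their product has trace $3/2$, so it is elliptic of infinite order. The subgroup thus contains a conjugate of the maximal subgroup ${\rm SO}(2)$, together with a non-trivial unipotent element. So it is all of $\SL(2,\R)$. In particular, $F$ does not depend on $\omega$, and $F=0$.
\end{proof}

\begin{corollary}\label{PGcorollary}
 We have
 \[
  \sum_{k=0}^\infty\dim\SkP(\KL)t^k=\frac{N_{\bf P}(t)}{d(t)},\qquad
  \sum_{k=0}^\infty\dim\SkG(\KL)t^k=\frac{N_{\bf G}(t)}{d(t)^2},
 \]
 where
 \begin{align*}
  N_{\bf P}(t)&=t^7+2t^8+t^9+4t^{10}+2t^{11}+4t^{12},\\
  N_{\bf G}(t)&=t^8+t^9+5t^{10}+4t^{11}+11t^{12}+6t^{13}+12t^{14}+8t^{15}\\
  &\qquad+8t^{16}+5t^{17}-t^{18}+t^{19}-6t^{20}-2t^{21}-6t^{22}+t^{23}.
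 \end{align*}
\end{corollary}
\begin{proof}
Let $a_k=\dim S_k(\SL(2,\Z))$, so that $\sum a_kt^k=t^{12}/d(t)$. By \cite[Sects.~9 and 10]{EZ}, for $k\geq7$ and $m\le4$,
\[
 \dim\Jc m=\sum_{j=0}^m\Big(a_{k+2j}-\Big\lfloor\frac{j^2}{4m}\Big\rfloor\Big)\ \ (k\text{ even}),\qquad
 \dim\Jc m=\sum_{j=1}^{m-1}\Big(a_{k+2j-1}-\Big\lfloor\frac{j^2}{4m}\Big\rfloor\Big)\ \ (k\text{ odd}).
\]
For $m=1,2,4$, the product $d(t)\sum_{k\geq7}\dim\Jc m\,t^k$ is therefore
\[
 t^{10}+t^{12},\qquad t^8+t^{10}+t^{11}+t^{12},\qquad t^7+t^8+t^9+2t^{10}+t^{11}+2t^{12}.
\]
These add up to $N_{\bf P}$, so the first formula follows from Theorem~\ref{SKtheorem}. The second follows from Theorem~\ref{Sktheorem} and Lemma~\ref{Ylemma}, because $N_{\bf G}=N_0^{\rm cusp}+N_1-d\,N_{\bf P}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AI} H.~Aoki and T.~Ibukiyama. Simple graded rings of Siegel modular forms, differential operators and Borcherds products. \emph{Internat. J. Math.} 16 (2005), 249--279.
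\bibitem{Arthur} J.~Arthur. Automorphic representations of $\GSp(4)$. In \emph{Contributions to automorphic forms, geometry, and number theory}, 65--81. Johns Hopkins Univ. Press, 2004.
\bibitem{CGG} F.~Cl\'ery, G.~van der Geer and S.~Grushevsky. Siegel modular forms of genus 2 and level 2. \emph{Internat. J. Math.} 26 (2015), 1550034.
\bibitem{EZ} M.~Eichler and D.~Zagier. \emph{The theory of Jacobi forms}. Birkh\"auser, 1985.
\bibitem{GT} W.~T.~Gan and S.~Takeda. Theta correspondences for $\GSp(4)$. \emph{Represent. Theory} 15 (2011), 670--718.
\bibitem{Gritsenko} V.~Gritsenko. Arithmetical lifting and its applications. In \emph{Number theory (Paris, 1992--1993)}, 103--126. Cambridge Univ. Press, 1995.
\bibitem{Heim} B.~Heim. On the Spezialschar of Maass. arXiv:0801.1804.
\bibitem{Igusa1964} J.~Igusa. On Siegel modular forms of genus two (II). \emph{Amer. J. Math.} 86 (1964), 392--412.
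\bibitem{Igusa1972} J.~Igusa. \emph{Theta functions}. Springer, 1972.
\bibitem{PSS} A.~Pitale, A.~Saha and R.~Schmidt. Local and global Maass relations (expanded version). arXiv:1401.3597.
\bibitem{PRY} C.~Poor, M.~Roy and D.~S.~Yuen. The cusp structure of the stable Klingen and the codimension of its cusp forms. arXiv:2612.31796.
\bibitem{RS} B.~Roberts and R.~Schmidt. \emph{Local newforms for $\GSp(4)$}. Lecture Notes in Math. 1918. Springer, 2007.
\bibitem{Rosner} M.~R\"osner. Parahoric restriction for $\GSp(4)$. \emph{Algebr. Represent. Theory} 21 (2018), 145--161.
\bibitem{RSY} M.~Roy, R.~Schmidt and S.~Yi. Dimension formulas for Siegel modular forms of level $4$. With an appendix by C.~Poor and D.~S.~Yuen. arXiv:2207.02747.
\bibitem{Runge} B.~Runge. On Siegel modular forms, I. \emph{J. Reine Angew. Math.} 436 (1993), 57--85; II. \emph{Nagoya Math. J.} 138 (1995), 179--197.
\bibitem{Schmidt2018} R.~Schmidt. Packet structure and paramodular forms. \emph{Trans. Amer. Math. Soc.} 370 (2018), 3085--3112.
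\bibitem{Schmidt2020} R.~Schmidt. Paramodular forms in CAP representations of $\GSp(4)$. \emph{Acta Arith.} 194 (2020), 319--340.
\bibitem{Stanley} R.~P.~Stanley. Invariants of finite groups and their applications to combinatorics. \emph{Bull. Amer. Math. Soc. (N.S.)} 1 (1979), 475--511.
\bibitem{Yi} S.~Yi. Klingen $\mathfrak p^2$ vectors for $\GSp(4)$. \emph{Ramanujan J.} 54 (2021), 511--554.
\end{thebibliography}
\end{document}
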